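\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hh}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Int}{\operatorname{Int}}

\title[Positive curvature on homotopy 9-spheres]
{Positive sectional curvature on homotopy $9$-spheres: a short proof}
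\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the homotopy $9$-spheres with vanishing
$\alpha$-invariant are exactly those that admit positive sectional
curvature. The metrics come from one formula on a sphere bundle over a
convex hypersurface and require no gluing. The smooth types are
recognized by one plumbing and one framed bordism.
\end{abstract}

\maketitle

\section{Introduction}

The Dirac operator of a closed spin $n$-manifold $M$ has a real index
\[
 \alpha(M)\in KO_n(\mathrm{pt}).
\]
By Hitchin \cite{Hitchin}, this index obstructs positive scalar
curvature. By Stolz \cite{Stolz}, it is the only obstruction for simply
connected $M$ with $n\geq5$. A \emph{homotopy $9$-sphere}, meaning a
closed smooth manifold with the homotopy type of $S^9$, has one spin
structure for each orientation. Of the eight oriented homotopy
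$9$-spheres, four have index zero. Chen, Deng, Ni and Zhang \cite{CDNZ}
and He, Liu and Yau \cite{HLY9} recently showed that these four carry
positive sectional curvature. This paper gives a simpler proof of their
theorem.

Manifolds, bundles, actions and metrics are smooth throughout. The sign
of the curvature tensor is chosen so that an orthonormal pair $X,Y$
spans a plane of sectional curvature $R(X,Y,Y,X)$. We regard $S^3$ as
the group of unit quaternions, with Lie algebra $\im\Hh$. It acts on
$\Hh$ by left multiplication and on $\R$ trivially. The unit sphere of a
Euclidean space or vector bundle $E$ is denoted by $S(E)$.

\subsection{Main result}

\begin{theorem}\label{thm:main}
For a homotopy $9$-sphere $\Sigma$, each of the following statements
implies the other three:
\begin{enumerate}
 \item[(i)] some metric on $\Sigma$ has $\sec>0$;
 \item[(ii)] some metric on $\Sigma$ has $\sec\geq0$;
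 \item[(iii)] some metric on $\Sigma$ has $\Scal>0$;
 \item[(iv)] $\alpha(\Sigma)$ vanishes in $KO_9(\mathrm{pt})\cong\Z/2$.
\end{enumerate}
\end{theorem}

Only (iv)$\Rightarrow$(i) is not classical. Apart from textbook
differential topology, our proof uses the equations of Gauss and O'Neill,
the formula for a conformal change, and the classical facts recalled in
Sections~\ref{sec:theta} and~\ref{sec:alpha}. It relies on no result of
the recent preprints discussed next.

\subsection{Related work}
The proofs in \cite{CDNZ,HLY9} build on the two-disc method that He, Liu
and Yau introduced in dimension seven \cite{HLY7}, and that was extended
in \cite{DHZ,GG8}. Metrics are constructed on separate pieces, their
boundary metrics and second fundamental forms are compared, and a
smoothing theorem such as that of Reiser and Wraith \cite{RW} is applied.
Three attaching maps, belonging to two representations of $S^3$, are then
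identified in turn. This step uses Speran\c ca's exotic $8$-sphere
\cite{Speranca}, Morlet's comparison in smoothing theory, and a
calculation of the effect of changing a normal framing. Liu, Liu and Yau
\cite{LLY} have since obtained strongly positive curvature on the same
spheres. They also glue two discs, and they take the nine-dimensional
identifications from \cite{HLY9}.

Several ideas below come from this literature. The geometric mechanism is
that of \cite{HLY7}: small fibers of concave radius give positive
curvature over a cap, while over an elongated complementary disc only
planes orthogonal to the orbits need to be controlled. Quotients of
rank-four sphere bundles, whose transitions multiply on both sides, are
used in \cite{LLY}, and two-sided multiplication already appears in
\cite{CDNZ}. In particular, the statement of Theorem~\ref{thm:metric}
for $n\geq5$ is covered by \cite[Theorem A]{LLY}. Galaz-Garc\'ia
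\cite[Lemma 2.1]{GG}, following Dur\'an and Rigas, observes that the
spheres arising from one representation form a group. Our model of the
Kervaire sphere is a variant of those in \cite[Section 4]{Speranca} and
\cite[Section 3]{CDNZ}.

Two steps are, as far as we know, new. The first is the proof of
Theorem~\ref{thm:metric}. We take the fiber radius to be an affine
function on a convex hypersurface. The Gauss equation and a conformal
change then replace the warping-function estimates, the boundary
comparison and the smoothing theorem. The second is the framed bordism to
$S^1\times SU(3)$ in Section~\ref{sec:bordism}. It produces a second
generator of $\ker\alpha$ from the representation that gives the Kervaire
sphere. As a result we need neither the exotic $8$-sphere nor smoothing
theory, and the third exotic class never has to be identified.

\subsection{Outline of the proof}
We consider the manifolds $S(E)/S^3$, where $E$ is an equivariant
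rank-four bundle over $S^9=S(\R^2\oplus\Hh^2)$ and the action on $S(E)$
is free. Section~\ref{sec:conventions} shows that they form a subgroup
$\cS$ of the group of homotopy $9$-spheres. Section~\ref{sec:classes}
exhibits two distinct nonzero elements of $\cS$.
Section~\ref{sec:geometry} puts positive sectional curvature on every
such quotient. Hence $\cS$ lies in the four-element group $\ker\alpha$,
and Section~\ref{sec:completion} concludes by Lagrange's theorem.

\section{Homotopy 9-spheres and equivariant bundles}
\label{sec:conventions}

\subsection{The group \texorpdfstring{$\Theta_9$}{Theta 9}}
\label{sec:theta}
Oriented homotopy $9$-spheres form a group $\Theta_9$ under connected
sum. Reversal of orientation is inversion, and
$\phi\mapsto D^9\cup_\phi(-D^9)$ is a homomorphism
$\Diff^+(S^8)\to\Theta_9$. Boundaries of parallelizable manifolds form
the subgroup $bP_{10}$. We identify the stable stem $\pi_k^s$ with the
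bordism group $\Omega_k^{\fr}$ of stably framed manifolds. We write
$J_9:\pi_9(SO)\to\pi_9^s$ for the $J$-homomorphism and use Toda's names
for stable classes. The following facts are classical.

\begin{enumerate}
 \item[(T1)] The group $\Theta_9$ has order eight. The Kervaire sphere,
 which is the boundary of a plumbing of two tangent disc bundles of
 $S^5$, represents a nonzero class $\kappa\in bP_{10}$
 \cite{Kervaire,KM}.
 \item[(T2)] Every stable framing of a sphere in $bP_{10}$ represents an
 element of $\im J_9$ \cite[Section 4]{KM}.
 \item[(T3)] The group $\pi_9^s\cong(\Z/2)^3$ has basis
 $\eta\bar\nu=\nu^3$, $\eta\epsilon$, $\mu$, and $\im J_9$ is generated
 by $\eta^2\sigma=\eta\bar\nu+\eta\epsilon$ \cite{Toda,Adams}. In
 particular, $\eta\bar\nu\notin\im J_9$.
 \item[(T4)] With their invariant framings, the Lie groups $S^1$ and
 $SU(3)$ represent $\eta\in\pi_1^s$ and $\bar\nu\in\pi_8^s$
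 \cite{Steer,Wood}; see also the table in \cite{Ossa}.
\end{enumerate}
The groups $\pi_1^s$, $\pi_8^s$ and $\pi_9^s$ have exponent two, so signs
of framed bordism classes can be ignored. For the same reason (T4) holds
for both the left- and the right-invariant framing, which inversion
interchanges up to sign.

\subsection{The \texorpdfstring{$\alpha$}{alpha}-invariant}
\label{sec:alpha}
The index $\alpha$ vanishes on any spin manifold that has a metric with
no nonzero harmonic spinor \cite{Hitchin}. It defines a surjective
homomorphism $\Theta_9\to\Z/2$ \cite{Milnor,Hitchin}. By (T1),
\begin{equation}\label{eq:kernel}
 |\ker\alpha|=4 .
\end{equation}
We include the standard proof of the obstruction.

\begin{proposition}\label{prop:obstruction}
A homotopy $9$-sphere that has a metric with $\Scal>0$ or with
$\sec\geq0$ satisfies $\alpha=0$.
\end{proposition}

\begin{proof}
A metric with $\sec\geq0$ and $\Scal\equiv0$ is flat, which is impossible
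on a closed simply connected $9$-manifold. So in both cases $\Scal\geq0$,
with strict inequality at some point. For a harmonic spinor $s$, the
Lichnerowicz formula reads
$\int(|\nabla s|^2+\frac14\Scal|s|^2)=0$. Thus $s$ is parallel and
vanishes somewhere, so $s=0$.
\end{proof}

\subsection{Admissible bundles and their quotients}
Let $W$ be an orthogonal representation of $S^3$ of dimension $n\geq2$.
Put $S^n=S(\R\oplus W)$, with fixed poles $(\pm1,0)$. An
\emph{admissible bundle} is an $S^3$-equivariant Euclidean vector bundle
$E\to S^n$ of rank four such that the action on $S(E)$ is free. It
determines a closed $n$-manifold
\[
 M(E)=S(E)/S^3 .
\]

\begin{lemma}\label{lem:trivial}
Over the complement of either pole, an admissible bundle is equivariantly
isometric to the product bundle with fiber $\Hh$ and action
$q(y,v)=(qy,qv)$.
\end{lemma}

\begin{proof}
The four-dimensional real representations of $S^3$ are $\R^4$,
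$\R\oplus\im\Hh$ and $\Hh$. Only the last is free on its unit sphere, so
it is the fiber over the remaining pole. Average a metric connection over
$S^3$, and transport this fiber along the geodesics issuing from that
pole.
\end{proof}

Suppose that an invariant hypersurface $H$ cuts $S^n$ into compact
domains $S_1$ and $S_2$. A \emph{transition} on $H$ is a smooth map
$\gamma:H\to SO(\Hh)$ such that
\[
 \gamma(qy)(qv)=q\,\gamma(y)(v)\qquad(q\in S^3,\ y\in H,\ v\in\Hh).
\]
Gluing $S_1\times\Hh$ to $S_2\times\Hh$ by
$(y,v)\mapsto(y,\gamma(y)v)$, using an invariant collar of $H$, gives an
admissible bundle $E_\gamma$. The map $[y,v]\mapsto v^{-1}y$ identifies
$(S_i\times S^3)/S^3$ with $S_i$, and its inverse is $y\mapsto[y,1]$.
Therefore
\begin{equation}\label{eq:gluing}
 M(E_\gamma)\cong S_1\cup_{\phi_\gamma}S_2,\qquad
 \phi_\gamma(y)=\bigl(\gamma(y)(1)\bigr)^{-1}y .
\end{equation}

From here to the end of Section~\ref{sec:classes} we take
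$W=\R\oplus\Hh^2$, so that the base is $S^9=S(\R^2\oplus\Hh^2)$.

\begin{lemma}\label{lem:group}
The manifolds $M(E)$ of admissible bundles over $S^9$ are homotopy
spheres. Their classes, taken with both orientations, form a subgroup
$\cS\subset\Theta_9$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trivial}, every admissible bundle is glued along the
equator $S^8=S(W)$ by an equivariant map $\gamma$ with values in
$O(\Hh)$. At a fixed point of $S^8$, the value of $\gamma$ commutes with
left multiplications, so it is a right multiplication and has determinant
one. Since $S^8$ is connected, $\gamma$ is a transition.

Transitions on $S^8$ form a group under pointwise composition. This group
acts on $S^8\times S^3$ by the orientation-preserving equivariant
diffeomorphisms $(y,v)\mapsto(y,\gamma(y)v)$, and $\phi_\gamma$ is the
induced map of the orbit space. Hence $\gamma\mapsto\phi_\gamma$ is a
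homomorphism to $\Diff^+(S^8)$. By \eqref{eq:gluing}, the image of the
resulting homomorphism to $\Theta_9$ is $\cS$.
\end{proof}

\section{The classes \texorpdfstring{$\kappa$ and $\theta$}{kappa and theta}}
\label{sec:classes}

We apply \eqref{eq:gluing} to two further hypersurfaces of $S^9$. A
transition on $S^4\times S^4$ gives $\kappa$, and a transition on
$S^5\times S^3$ gives a class $\theta$ outside $bP_{10}$.

\subsection{The Kervaire class}
On $S^4=S(\R\oplus\Hh)$ define
\[
 c:S^4\longrightarrow S^3,\qquad
 c(t,w)=\frac{t+wi\overline w}{|t+wi\overline w|}.
\]
This map is smooth and satisfies $c(qx)=qc(x)q^{-1}$. Up to a
reparametrization of the latitude, it is the suspension of the Hopf map
$w\mapsto wi\overline w$. It therefore generates $\pi_4(S^3)=\Z/2$.

\begin{proposition}\label{prop:kappa}
The class $\kappa$ belongs to $\cS$.
\end{proposition}

\begin{proof}
Identify $SU(2)$ with $S^3$. The tangent bundle of $S^5=SU(3)/SU(2)$ is
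associated with the principal bundle $SU(3)\to S^5$ through the
representation $\R\oplus\Hh$. This principal bundle is nontrivial,
because $S^5$ is not parallelizable. Hence $c$, acting on $\R\oplus\Hh$,
is a clutching function for $TS^5$.

Let $D^5$ be the unit disc in $\R\oplus\Hh$. The plumbing in (T1) is
obtained from a central copy of $D^5\times D^5$ by attaching two more
copies. The first is attached along $S^4\times D^5$ and the second along
$D^5\times S^4$, by the respective maps
\[
 f_1(x,y)=(x,c(x)y),\qquad f_2(x,y)=(c(y)x,y).
\]
Its boundary, the Kervaire sphere, is thus
\begin{equation}\label{eq:kervaire}
 (D^5\times S^4)\cup_{f_2^{-1}f_1}(S^4\times D^5).
\end{equation}

The map $j(x)=c(x)x$ of $S^4$ is given by
\[
 j(t,w)=\Bigl(t,\ w\,\frac{t+i(1-t^2)}{|t+i(1-t^2)|}\Bigr),
\]
and this formula extends it to a diffeomorphism of $D^5$. We may
therefore replace the gluing map in \eqref{eq:kervaire} by
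\[
 \phi=(\id\times j^{-1})\circ f_2^{-1}\circ f_1\circ(j\times\id).
\]
Since $c(c(x)x)=c(x)$, the map $f_1\circ(j\times\id)$ multiplies both
entries of $(x,y)$ by $c(x)$. Likewise,
$(\id\times j^{-1})\circ f_2^{-1}$ multiplies both entries of $(x',y')$
by $c(y')^{-1}$. For $y'=c(x)y$ this factor is
$c(x)c(y)^{-1}c(x)^{-1}$. Consequently
\[
 \phi(x,y)=c(x)c(y)^{-1}\cdot(x,y).
\]

Now write the points of $S^9$ as pairs $(x,y)\in(\R\oplus\Hh)^2$. Let
$S_1=\{|x|\leq|y|\}$ and $S_2=\{|x|\geq|y|\}$. Division by $|y|$ and by
$|x|$ identifies these domains equivariantly with $D^5\times S^4$ and
$S^4\times D^5$. On their common boundary,
\[
 \gamma(x,y)(v)=c(y)c(x)^{-1}v
\]
is a transition, and $\phi_\gamma=\phi$. By \eqref{eq:gluing},
$M(E_\gamma)$ is the Kervaire sphere.
\end{proof}

\subsection{Construction of \texorpdfstring{$\theta$}{theta}}
\label{sec:bordism}
We first represent $\eta\bar\nu$ by a principal bundle over $S^6$.

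\begin{lemma}\label{lem:Q}
There is a principal right $S^3$-bundle $Q\to S^6$ whose total space has
a stable framing that is invariant under the principal action and
represents $\eta\bar\nu$.
\end{lemma}

\begin{proof}
Give $SU(3)$ its right-invariant framing, and give $S^5$ and $S^6$ the
stable framings they carry as boundaries of discs. Let $\cV$ be the
vertical tangent bundle of $p:SU(3)\to SU(3)/SU(2)=S^5$. A bi-invariant
metric gives a splitting $TSU(3)\cong p^*TS^5\oplus\cV$. The framings of
$S^5$ and $SU(3)$ then give a stable trivialization
\[
 \R^6\oplus\cV\cong\R\oplus TSU(3)\cong\R^9,
\]
which is invariant under right multiplication by $SU(2)$.

Let $N$ be a stably framed manifold and $f:N\to S^5$ a smooth map. A
principal connection splits the tangent bundle of $f^*SU(3)$ into the
pullbacks of $TN$ and $\cV$. So $f^*SU(3)$ inherits a stable framing that
is invariant under the principal action. The same construction applies to
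bordisms. Hence the framed bordism class of $f^*SU(3)$ depends only on
$[N,f]\in\Omega^{\fr}_*(S^5)$. For the identity map of $S^5$, it is the
class of $SU(3)$.

By the suspension isomorphism,
$\Omega_6^{\fr}(S^5)\cong\pi_6^s\oplus\pi_1^s$, where the components of
$[N,f]$ are the classes of $N$ and of a regular fiber of $f$. Consider an
essential map $f:S^6\to S^5$ and the projection $S^1\times S^5\to S^5$,
where $S^1$ has its invariant framing. Both have components $(0,\eta)$.
Therefore $Q=f^*SU(3)$ is framed bordant to $S^1\times SU(3)$, which
represents $\eta\bar\nu$ by (T4).
\end{proof}

Put $T=D^6\times S^3$. Let $\cR$ be the framing of $T$ formed by the
coordinate fields of $D^6$ and the right-invariant fields
$q\mapsto iq,\,jq,\,kq$. Call a stable framing of $T$ \emph{untwisted} if
it differs from $\cR$ by a map $T\to GL_m(\R)$ that is homotopic to a
constant. For $u=(s,\zeta)\in D^6\subset\R^2\oplus\Hh$, set
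\[
 e:T\longrightarrow S^9,\qquad
 e(u,q)=\frac{(s,\,q,\,q\zeta)}{\sqrt{1+|u|^2}} .
\]
This embeds $T$ as a tubular neighborhood of a free orbit, and
$q'e(u,q)=e(u,q'q)$.

\begin{lemma}\label{lem:untwisted}
The standard stable framing $TS^9\oplus\R\cong\R^2\oplus\Hh^2$ pulls back
under $e$ to an untwisted framing.
\end{lemma}

\begin{proof}
It suffices to work on $\{0\}\times S^3$. At $(0,q)$, the derivative of
$e$ sends $((\dot s,\dot\zeta),\xi q)$, where $\xi\in\im\Hh$, to
$(\dot s,\xi q,q\dot\zeta)$. The unit normal of $S^9$ at $e(0,q)$ is
$(0,q,0)$. Up to the order of the vectors, the two stable framings
therefore differ by the matrix
\[
 (\dot s,\xi,\dot\zeta)\longmapsto(\dot s,\,\xi q,\,q\dot\zeta),
 \qquad(\dot s,\xi,\dot\zeta)\in\R^2\oplus\Hh\oplus\Hh .
\]
The fixed change of coordinates $\xi\mapsto\overline\xi$ conjugates this
matrix to $I_2\oplus L_q^{-1}\oplus L_q$, where $L_q$ is left
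multiplication by $q$. As a function of $q$, the latter represents
$-[L]+[L]=0$ in $\pi_3(SO(10))$.
\end{proof}

\begin{proposition}\label{prop:theta}
The group $\cS$ contains a class $\theta\notin bP_{10}$.
\end{proposition}

\begin{proof}
Trivialize the bundle $Q$ of Lemma~\ref{lem:Q} over the two hemispheres.
Then $Q=T'\cup_\beta T$, where $T'$ is a second copy of $T$ and
\[
 \beta:\partial T'\to\partial T,\qquad\beta(u,q)=(u,b(u)q),
\]
for some smooth $b:S^5\to S^3$. Cut $S^9$ into $S_1=e(T)$ and
$S_2=S^9\setminus\Int e(T)$. On their common boundary,
\[
 \gamma(e(u,q))(v)=v\,b(u)^{-1}
\]
is a transition, and $\phi_\gamma(e(u,q))=e(u,b(u)q)$. By
\eqref{eq:gluing},
\begin{equation}\label{eq:fibersum}
 M(E_\gamma)\cong T'\cup_{e\circ\beta}S_2
 =(Q\setminus\Int T)\cup_{e|\partial T}(S^9\setminus\Int e(T)).
\end{equation}
Let $\theta\in\cS$ be the class of this manifold, with either
orientation.

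Attach $D^{10}$ to $Q\times[0,1]$ by identifying $T\times\{1\}$ with
$e(T)\subset\partial D^{10}$, and round the corners. By
\eqref{eq:fibersum}, the result $Z$ is a bordism from $Q\times\{0\}$ to
$M(E_\gamma)$.

We claim that the stable framing of $Q$ extends over $Z$. On $T$, both
this framing and $\cR$ are invariant under right multiplication. Their
difference thus factors through $D^6$, so the framing of $Q$ is untwisted
on $T$. By Lemma~\ref{lem:untwisted}, so is the constant framing of
$D^{10}$. After we multiply the latter by a constant matrix, the two are
homotopic on $T$. Deforming the framing along $Q\times[0,1]$ makes them
agree on $T\times\{1\}$, which proves the claim.

Hence some stable framing of $M(E_\gamma)$ represents $\eta\bar\nu$. By
(T2) and (T3), $\theta\notin bP_{10}$.
\end{proof}

\section{Positively curved metrics on the quotients}\label{sec:geometry}

In this section $W$ is again an arbitrary orthogonal representation of
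dimension $n\geq2$. We write the points of $\R\oplus W$ as $(z,x)$.

\begin{theorem}\label{thm:metric}
For every admissible bundle $E$ over $S(\R\oplus W)$, the manifold $M(E)$
has a metric of positive sectional curvature.
\end{theorem}

\subsection{Connection metrics over a cap}
Fix a metric connection on $E$, with curvature $\Omega$. A metric $g$ and
a positive function $r$ on the base determine a metric $G(g,r)$ on
$S(E)$. Its horizontal and vertical spaces are orthogonal, the horizontal
spaces project isometrically to $g$, and the fibers are round of radius
$r$. In this subsection we work over the cap $D=S^n\cap\{z\geq\frac12\}$
with its unit round metric $g_0$. On this cap,
\begin{equation}\label{eq:height}
 \Hess_{g_0}z=-z\,g_0\leq-\tfrac12g_0 .
\end{equation}

Given a two-plane $\Pi$ tangent to $S(E)$, diagonalize on $\Pi$ the
squared length of the horizontal component. This gives an orthonormal
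basis $X+U$, $Y+V$ of $\Pi$ in which $X\perp Y$ are horizontal and
$U\perp V$ are vertical. Put
\[
 h=|X||Y|,\qquad k=|U||V| .
\]
Since $k^2=(1-|X|^2)(1-|Y|^2)$, we have
\begin{equation}\label{eq:trace}
 |X|^2+|Y|^2\geq1-k^2 .
\end{equation}

We begin with fibers of constant radius.

\begin{lemma}\label{lem:constant}
There are constants $C,\eps_0>0$ and a $C^2$-neighborhood of $g_0$ with
the following property. For every metric $g$ on $D$ in this neighborhood,
every $0<\eps<\eps_0$ and every plane $\Pi$ over $D$,
\[
 \sec_{G(g,\eps)}(\Pi)\geq(\eps^{-2}-C^2)k^2-C^2\eps^2 .
\]
\end{lemma}

\begin{proof}
Choose the neighborhood so that $\sec_g\geq\frac34$ and so that the
$g$-norms of $\Omega$ and $\nabla\Omega$ are uniformly bounded. The
implied constants below depend only on these bounds. Lengths and inner
products refer to $G(g,\eps)$. We identify the vertical space at
$v\in S(E)$ with $v^\perp\subset E$, and accordingly multiply lengths in
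$E$ by $\eps$. Thus $v$ itself has length $\eps$.

The fibers are totally geodesic \cite[9.59]{Besse}. O'Neill's tensor is
given on horizontal vectors by $A_XY=-\frac12\Omega(X,Y)v$, so
$|A|=O(\eps)$. Differentiate this formula along a horizontal vector $Z$
and along the fiber, using $\nabla_VX=A_XV$ for basic $X$. For vertical
$U'$ we obtain
\begin{align*}
 \langle(\nabla_ZA)_XY,U'\rangle
  &=-\tfrac12\langle(\nabla_Z\Omega)(X,Y)v,U'\rangle
   =O(\eps h|Z||U'|),\\
 \langle(\nabla_VA)_XY,U\rangle
  &=-\tfrac12\langle\Omega(X,Y)V,U\rangle+O(|A|^2hk)=O(hk).
\end{align*}

Expand $\sec(\Pi)=R(X+U,Y+V,Y+V,X+U)$ into sixteen terms. O'Neill's
equations for totally geodesic fibers (see \cite{ONeill} or
\cite[9.28]{Besse}) evaluate them as follows.
\begin{itemize}
 \item $R(X,Y,Y,X)=R^g(X,Y,Y,X)-3|A_XY|^2\geq\frac12h^2$ for small
 $\eps$.
 \item $R(U,V,V,U)=\eps^{-2}k^2$.
 \item $R(X,V,V,X)=|A_XV|^2\geq0$ and $R(U,Y,Y,U)=|A_YU|^2\geq0$.
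 \item The four terms with exactly one horizontal entry vanish.
 \item The four terms with exactly three horizontal entries have the form
 $\pm\langle(\nabla_ZA)_XY,U'\rangle$, where $(Z,U')$ is $(X,V)$ or
 $(Y,U)$. They are $O(\eps h)$.
 \item The last four terms contain each of $X,Y,U,V$ once. We have
 \[
  \pm R(X,V,Y,U)=\langle(\nabla_VA)_XY,U\rangle
       +\langle A_XV,A_YU\rangle=O(hk),
 \]
 and likewise with $U$ and $V$ exchanged. By the first Bianchi identity,
 all four terms are $O(hk)$.
\end{itemize}
Thus, for a uniform constant $C$,
\[
 \sec(\Pi)\geq\tfrac12h^2+\eps^{-2}k^2-Ch(\eps+k).
\]
The lemma follows from $Ch(\eps+k)\leq\frac12h^2+C^2(\eps^2+k^2)$.
\end{proof}

A conformal change of size $\eps^2$ now removes the negative term.

\begin{proposition}\label{prop:cap}
Put $\Lambda=2C^2+2$ and
\begin{equation}\label{eq:radius}
 r(z)=\eps\,(1+\Lambda\eps^2z).
\end{equation}
For all sufficiently small $\eps>0$, the metric $G(g_0,r)$ has positive
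sectional curvature over $D$.
\end{proposition}

\begin{proof}
Let $f=\log(1+\Lambda\eps^2z)$, $g=e^{-2f}g_0$ and $G'=G(g,\eps)$. Then
$G(g_0,r)=e^{2f}G'$. Implied constants may now depend on $\Lambda$. In
the $C^2$ norm, $f=\Lambda\eps^2z+O(\eps^4)$ and $g=g_0+O(\eps^2)$. So
Lemma~\ref{lem:constant} applies to $G'$ once $\eps$ is small.

Choose the basis $P_1=X+U$, $P_2=Y+V$ of $\Pi$ as above, with respect to
$G'$. The function $f$ is constant on the totally geodesic fibers of
$G'$. Hence, by \eqref{eq:height},
\[
 \Hess_{G'}f(P_1,P_1)=\Hess_gf(X,X)-2\,df(A_XU)
 \leq-\tfrac12\Lambda\eps^2|X|^2+O(\eps^3),
\]
and similarly for $P_2$. The conformal change formula
\cite[1.159]{Besse} reads
\[
 e^{2f}\sec_{G(g_0,r)}(\Pi)=\sec_{G'}(\Pi)
 -\sum_{i=1}^2\bigl(\Hess_{G'}f(P_i,P_i)-df(P_i)^2\bigr)-|df|^2 .
\]
Here $|df|^2=O(\eps^4)$. By Lemma~\ref{lem:constant} and
\eqref{eq:trace}, the right side is at least
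\[
 (\eps^{-2}-C^2)k^2-C^2\eps^2+(C^2+1)\eps^2(1-k^2)-O(\eps^3).
\]
For small $\eps$ the total coefficient of $k^2$ is positive, and what
remains is $\eps^2-O(\eps^3)>0$.
\end{proof}

\subsection{Construction of the metric}
We keep the radius \eqref{eq:radius} everywhere and stretch the lower
half of the base. The choices are made in the following order: the
connection, the constant $\Lambda$, the base, and finally $\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
\emph{The connection.}
Trivialize $E$ over $\{z<1\}$ by Lemma~\ref{lem:trivial}. Using a cutoff
function of $z$, interpolate between the product connection and any
invariant metric connection. This gives an invariant metric connection
that is the product connection over $\{z<\frac12\}$. Let $\Lambda$ be its
constant from Proposition~\ref{prop:cap}.

\smallskip\noindent\emph{The base.}
Choose $L>0$ so that the infinitesimal action on $W$ satisfies
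$|\xi\cdot x|\leq L|\xi||x|$ for $\xi\in\im\Hh$. Take a smooth function
$\psi:\R\to\R$ with
\begin{equation}\label{eq:psi}
 \psi(z)=1-z^2\ \text{ for }z\geq0,\qquad
 \psi''<0,\qquad\psi'\leq\frac1{\Lambda L^2}.
\end{equation}
To obtain one, extend $\psi''=-2$ from $[0,\infty)$ to a smooth negative
function with $\int_{-\infty}^0|\psi''|\leq(\Lambda L^2)^{-1}$, and
integrate twice. Note that $\psi\leq1$. Put
\[
 F(z,x)=|x|^2-\psi(z),\qquad B=F^{-1}(0)\subset\R\oplus W,
\]
and let $g_B$ be the induced metric on $B$.

The function $F$ has positive definite Euclidean Hessian and attains its
minimum $-1$ at the origin. So each ray from the origin meets $B$ exactly
once, and transversally. Radial projection $B\to S^n$ is therefore an
equivariant diffeomorphism. It preserves the sign of $z$ and is the
identity on $\{z\geq0\}$. We use it to transfer $E$ and its connection to
$B$.

For small $\eps$, the function $r(z)$ of \eqref{eq:radius} is positive on
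$B$. Give $S(E)$ the smooth invariant metric
\[
 G=G(g_B,r).
\]
By O'Neill's formula for the quotient map $S(E)\to M(E)$, it suffices to
show that $\sec_G(\Pi)>0$ whenever $\Pi$ is orthogonal to an orbit. Over
$\{z\geq\frac12\}$, Proposition~\ref{prop:cap} gives this for every
plane.

\smallskip\noindent\emph{Curvature over $\{z<\frac12\}$.}
Here the connection is a product. So this part of $(S(E),G)$ is an open
subset of the hypersurface $\{F=0\}$, with its induced metric, in
\[
 \cC=\{z:r(z)>0\}\times W\times S^3,\qquad
 g_{\cC}=dz^2+|dx|^2+r(z)^2g_{S^3},
\]
where $g_{S^3}$ is the unit round metric. Since $r''=0$, the curvature
operator of $\cC$ has eigenvalues $0$ and $(1-r'^2)/r^2$. Thus
$\sec_{\cC}\geq0$ as soon as $r'=\Lambda\eps^3\leq1$. The Gauss equation
gives
\[
 \sec_G(\Pi)=\sec_{\cC}(\Pi)
   +\frac{\det(\Hess_{\cC}F|_\Pi)}{|dF|^2}.
\]
It remains to show that $\Hess_{\cC}F$ is positive on nonzero vectors
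orthogonal to the orbits.

Let $w=(a,X,U)\in\R\oplus W\oplus T_vS^3$ be such a vector at $(z,x,v)$,
and measure $U$ in $g_{S^3}$. From $\Hess_{\cC}z=rr'g_{S^3}$ we get
\[
 \Hess_{\cC}F(w,w)=2|X|^2-\psi''a^2-\psi'rr'|U|^2 .
\]
The action field of $\xi=Uv^{-1}\in\im\Hh$ has value $(0,\xi\cdot x,U)$
at this point. It is orthogonal to $w$, and $|x|^2=\psi(z)\leq1$. Hence
\[
 r^2|U|^2=-\langle X,\xi\cdot x\rangle\leq L|X||U|,
 \qquad\text{so}\qquad|U|\leq Lr^{-2}|X| .
\]
Together with \eqref{eq:psi}, this yields
\[
 \psi'rr'|U|^2\leq\frac{r'}{\Lambda r^3}|X|^2
 =\frac{|X|^2}{(1+\Lambda\eps^2z)^3}\leq\frac32|X|^2 .
\]
The last inequality holds for small $\eps$, because $B$ is compact and
does not depend on $\eps$. We conclude that
\[
 \Hess_{\cC}F(w,w)\geq\tfrac12|X|^2+|\psi''|a^2 .
\]
The right side vanishes only if $X=0$ and $a=0$, and then $U=0$ as well.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

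\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (i) implies (ii) and (iii), and each of these implies (iv) by
Proposition~\ref{prop:obstruction}.

By Theorem~\ref{thm:metric}, every sphere in the subgroup $\cS$ of
Lemma~\ref{lem:group} satisfies (i). In particular
$\cS\subset\ker\alpha$. By Propositions~\ref{prop:kappa}
and~\ref{prop:theta}, $\cS$ contains $0$, $\kappa$ and $\theta$. These
classes are distinct, since $0\neq\kappa\in bP_{10}$ and
$\theta\notin bP_{10}$. The group $\ker\alpha$ has order four by
\eqref{eq:kernel}, so Lagrange's theorem gives $\cS=\ker\alpha$. Hence
(iv) implies (i).
\end{proof}

\end{document}
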